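\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mo}{\mathcal O}
\newcommand{\bo}{\overline{\mathcal O}}
\newcommand{\mk}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\w}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of global existence for 3-D null-form wave equations\\ in exterior domains with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Yin proved that small data give global smooth solutions of 3-D quasilinear wave equations outside a convex obstacle with the Neumann boundary condition, when the nonlinearity satisfies the null condition and an admissible condition. We give a short proof of their theorem, with a somewhat better decay rate. The main observation is that the two conditions together leave only two quadratic terms, and that a substitution preserving the Neumann condition removes both. The resulting cubic problem is handled by the ordinary energy estimate, one pointwise estimate and interpolation. Neither Klainerman's weighted vector fields nor weighted time-space $L^2$ estimates are needed. The global stability of a Chaplygin gas at rest outside the obstacle is recovered as an application.
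\end{abstract}

\section{Introduction}

This paper concerns small solutions of 3-D quasilinear wave equations outside a compact convex obstacle, subject to the Neumann boundary condition. Besides being a basic mixed problem for nonlinear waves, this describes the potential flow of a compressible gas around a rigid body.

For the Cauchy problem in $\R^3$, global existence under the null condition is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl2}. For the exterior Dirichlet problem, see Keel--Smith--Sogge \cite{KSS} and Metcalfe--Sogge \cite{MS}. Later proofs reduced the number of vector fields. Katayama--Kubo \cite{KK} for the Dirichlet problem, and Facci--Metcalfe \cite{FM} for the Cauchy problem, use only translations and rotations. The exterior Neumann problem was solved by Li and Yin \cite{LY}, by the method of \cite{MS}.

Let $\mk\subset\{|x|<1\}\subset\R^3$ be a compact convex body with smooth boundary and with the origin in its interior. Let $\mo=\R^3\setminus\mk$, and let $\nu$ be the unit normal of $\p\mo$. The problem is\footnote{Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and repeated indices are summed. We write $\p=(\p_t,\nabla)$, $\Box=\p_t^2-\Delta$, $r=|x|$ and $\w{y}=(1+|y|^2)^{1/2}$.}
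\begin{equation}\label{P}
\begin{cases}
\Box u=\cN(\p u,\p^2u)=\cS(\p u)+\cQ^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u,&(t,x)\in\R_+\times\mo,\\
\p_\nu u=0,&(t,x)\in\R_+\times\p\mo,\\
(u,\p_tu)(0,x)=\ve(u_0,u_1)(x),&x\in\mo.
\end{cases}
\end{equation}
Here $\cS$ and $\cQ^{\alpha\beta}=\cQ^{\beta\alpha}$ are smooth, and
\begin{equation}\label{Taylor}
\cS(p)=\cS^{\alpha\beta}p_\alpha p_\beta+O(|p|^3),\qquad \cQ^{\alpha\beta}(p)=\cQ^{\alpha\beta}_\mu p_\mu+O(|p|^2),
\end{equation}
with $\cS^{\alpha\beta}=\cS^{\beta\alpha}$. The null condition is
\begin{equation}\label{NC}
\cS^{\alpha\beta}\omega_\alpha\omega_\beta=\cQ^{\alpha\beta}_\mu\omega_\mu\omega_\alpha\omega_\beta=0\quad\text{if }\omega_0^2=\omega_1^2+\omega_2^2+\omega_3^2.
\end{equation}
The admissible condition of \cite{LY} (compare \cite{MSS}) is that, for all smooth $v$ and $w$,
\begin{equation}\label{AC}
\p_\nu v=\p_\nu w=0\ \text{ on }\R_+\times\p\mo\quad\Longrightarrow\quad \cQ^{i\beta}(\p v)\nu_i\p_\beta w=0\ \text{ on }\R_+\times\p\mo.
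\end{equation}

\begin{thm}\label{main}
Assume \eqref{Taylor}--\eqref{AC} and let $M>0$. There are $\ve_0,C>0$ with the following property. Suppose that $0<\ve\le\ve_0$, that $u_0,u_1\in C^\infty(\bo)$ satisfy
\begin{equation}\label{data}
\sum_{|b|\le69}\|\w{x}^{|b|}\nabla^bu_0\|_{L^2(\mo)}+\sum_{|b|\le68}\|\w{x}^{1+|b|}\nabla^bu_1\|_{L^2(\mo)}\le M,
\end{equation}
and that the compatibility conditions of all orders hold. Then \eqref{P} has a unique solution $u\in C^\infty([0,\infty)\times\bo)$, and
\begin{equation}\label{decay}
\sum_{|a|\le21}|\p^au(t,x)|\le C\ve\w{t+r}^{-1}\w{t-r}^{-1/2}.
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{decay} implies $(1+t+|x|)(|u|+|\p u|)\lesssim\ve$. Thus Theorem \ref{main} contains Theorem 1.1 of \cite{LY}.
\end{rem}

\begin{rem}\label{comp}
Where $\p u$ is small, the equation can be solved for $\p_t^2u$. The data therefore determine the functions $\psi_j=\p_t^ju(0,\cdot)$. The compatibility conditions say that $\p_\nu\psi_j=0$ on $\p\mo$ for all $j\ge0$.
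\end{rem}

In \cite{LY}, condition \eqref{AC} serves to remove boundary terms from energy estimates. The null condition is then exploited through rotations, scaling and a hierarchy of weighted $L^2$ estimates. Our proof starts from the fact that \eqref{AC} says much more. Every unit vector is a normal of $\p\mo$ at some point, so \eqref{AC} is a strong algebraic constraint. Together with \eqref{NC}, it forces the quadratic part of $\cN$ to be $(c_1+c_2\p_t)(u_t^2-|\nabla u|^2)$, up to a multiple of $\Box u$. Consequently
\[
V=u-\tfrac12c_1u^2-c_2uu_t
\]
satisfies the Neumann condition, and $\Box V$ is cubic. A cubic source decays faster than the pointwise estimate for $V$ requires. This surplus pays, by interpolation, for all the derivatives lost on the way. The proof then closes with a single induction hypothesis, namely \eqref{decay}.

Several ingredients are known. The substitution is of the type of Nirenberg's example in \cite{Kl1}. The unknown $u-uu_t$ is used for the Cauchy problem by Gao--Yin \cite{GY}, who credit it to Hou, Tao and Yin. Closest to our work is that of Hou--Yin--Yuan \cite{HYY}. They use good unknowns, together with the rotation field, for the 2-D Neumann problem, and they take the $Q_0$ form of the quadratic terms as a further hypothesis. The pointwise estimate of Sect.~\ref{IV} follows John \cite{Jo} and Asakura \cite{As}, with the cut-off argument of \cite{ST,KK}. Commuting with $\p_t$ and recovering space derivatives by elliptic estimates is standard; see \cite{KSS,LY}. Playing high-order energy against low-order decay goes back to \cite{Kl1}. What is new here, to our knowledge, is that the $Q_0$ form is automatic (Lemma \ref{structure}), and that the theorem then follows without weighted vector fields.

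Apart from textbook facts we quote two linear results, both of which are also quoted in \cite{LY}: Morawetz's local energy decay (Theorem \ref{Mor}) and Ikawa's solvability theorem (Theorem \ref{Ika}). No result of \cite{LY} is used.

Sect.~\ref{II} contains the reduction to a cubic equation and some basic lemmas. The energy estimate and the pointwise estimate are proved in Sect.~\ref{III} and Sect.~\ref{IV}, and Theorem \ref{main} in Sect.~\ref{V}. Local existence is proved in Sect.~\ref{VI}, and Sect.~\ref{VII} treats Chaplygin gases. We use the following notation.

\smallskip
$\bullet$ $\|\cdot\|=\|\cdot\|_{L^2(\mo)}$, $\mo_R=\mo\cap\{r<R\}$, and $W=\w{t+r}\w{t-r}^{1/2}$.

$\bullet$ $|f|_k=\sum_{|a|\le k}|\p^af|$ and $E_k[f](t)=\sum_{|a|\le k}\|\p\p^af(t)\|$.

$\bullet$ $\cD_T$ is the set of $f\in C^\infty([0,T]\times\bo)$ that vanish for large $r$ and satisfy $\p_\nu f=0$ on $\p\mo$.

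$\bullet$ $\chi\in C^\infty(\R^3)$ satisfies $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$.

$\bullet$ $\delta>0$ is a small constant depending only on $\mk$ and $\cN$. The constants implied by $\lesssim$ never depend on $T$ or on the size of supports.

\section{Preliminaries}\label{II}

Put $Q_0(u)=u_t^2-|\nabla u|^2$.

\begin{lem}[Structure of the nonlinearity]\label{structure}
There are constants $c_1,c_2$ and a linear form $\ell$ such that, for every smooth $u$,
\begin{equation}\label{str}
\cS^{\alpha\beta}\p_\alpha u\p_\beta u+\cQ^{\alpha\beta}_\mu\p_\mu u\,\p^2_{\alpha\beta}u=(c_1+c_2\p_t)Q_0(u)+\ell(\p u)\Box u.
\end{equation}
\end{lem}

\begin{proof}
Taking $\omega=(1,\pm\theta)$ with $|\theta|=1$ in \eqref{NC} gives $\cS^{0i}=0$ and $\cS^{ij}=-\cS^{00}\delta_{ij}$. So the first term of \eqref{str} is $c_1Q_0(u)$, with $c_1=\cS^{00}$.

Write $p=(p_0,p')$ and $q^{\alpha\beta}(p)=\cQ^{\alpha\beta}_\mu p_\mu$. Any unit vector $e$ is normal to $\p\mo$ at a point $x_e$ where $e\cdot x$ is maximal on $\mk$. Let $\pi:\bo\to\p\mo$ be the nearest point projection. If $p'\perp e$, the function $p_0t+p'\cdot\pi(x)$ satisfies the Neumann condition and has gradient $p$ at $x_e$. Insert such functions in \eqref{AC} and take the part linear in $p$. This gives
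\begin{equation}\label{alg}
q^{i\beta}(p)e_i\xi_\beta=0\qquad\text{whenever }|e|=1,\ p'\perp e,\ \xi'\perp e.
\end{equation}

Let $e,f\in\R^3$ be orthonormal. By \eqref{alg} and the symmetry of $q^{ij}$, the linear form $p\mapsto q^{ij}(p)e_if_j$ vanishes on the two distinct hyperplanes $p'\perp e$ and $p'\perp f$. Hence it is zero. As $e,f$ are arbitrary, $q^{ij}(p)=-\ell(p)\delta_{ij}$ for a linear form $\ell$.

Next take $\xi=(1,0)$ in \eqref{alg}. The vector $(q^{i0}(p))_i$ vanishes when $p'=0$, and is parallel to $p'$ otherwise. It is linear in $p$, so $q^{i0}(p)=-c_2p_i$ for a constant $c_2$. With $\ell_1=q^{00}-\ell$ we obtain
\[
q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u=\ell(\p u)\Box u+\ell_1(\p u)u_{tt}-2c_2\nabla u\cdot\nabla u_t.
\]
Now \eqref{NC} says that $\ell_1(\omega)=2c_2\omega_0$ for null vectors $\omega$. These span $\R^4$, so $\ell_1(\p u)=2c_2u_t$. The last two terms above therefore add up to $c_2\p_tQ_0(u)$.
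\end{proof}

\begin{lem}[Reduction to a cubic equation]\label{cubic}
If $u\in\cD_T$ solves \eqref{P}, then $V=u-\frac12(c_1+c_2\p_t)(u^2)$ belongs to $\cD_T$, and
\[
\Box V=\mathcal R(u,\p u,\p^2u,\p^3u),
\]
where $\mathcal R$ is a fixed smooth function vanishing to third order at the origin.
\end{lem}

\begin{proof}
Products and time derivatives of elements of $\cD_T$ lie in $\cD_T$. Let $\cN_3$ be $\cN$ minus its quadratic part \eqref{str}. Since $\frac12\Box(u^2)=Q_0(u)+u\Box u$ and $\Box u=\cN$, we have
\[
\Box V=\cN_3+\ell(\p u)\cN-(c_1+c_2\p_t)(u\cN).\qedhere
\]
\end{proof}

The equation also lets us trade time derivatives for space derivatives. Where $|\p u|\le\delta$, it gives $\p_t(\p u)=\Psi(\p u,\nabla\p u)$, with $\Psi$ smooth and $\Psi(0)=0$. By induction, $\p^a\p u$ is a smooth function of $(\nabla^b\p u)_{|b|\le|a|}$ that vanishes at the origin. Hence a solution of \eqref{P} satisfies
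\begin{equation}\label{trade}
|\p u|_k\le C_k\sum_{|b|\le k}|\nabla^b\p u|\quad\text{at each point where this sum is at most }\delta.
\end{equation}

We next list some standard inequalities. By convexity, each $x\in\bo$ is a vertex of cubes of every size contained in $\bo$. On a unit cube $Q$ we have the Sobolev and interpolation inequalities \cite{Ni}
\begin{equation}\label{GN}
\|f\|_{C^0(Q)}\lesssim\|f\|_{H^2(Q)},\qquad \|f\|_{C^6(Q)}\lesssim\|f\|_{C^0(Q)}^{2/3}\|f\|_{C^{18}(Q)}^{1/3}.
\end{equation}
Along a ray, $\int_{r_0}^\infty f^2\,dr\le-2\int_{r_0}^\infty rff_r\,dr$. This gives Hardy's inequality
\begin{equation}\label{Hardy}
\|f/r\|\le2\|\nabla f\|,\qquad f\in H^1(\mo).
\end{equation}
If $\p_\nu f=0$ on $\p\mo$ and $1\le R<R'$, then elliptic regularity \cite{ADN} gives
\begin{equation}\label{ell}
\|f\|_{H^{l+2}(\mo_R)}\le C_{l,R,R'}\big(\|\Delta f\|_{H^l(\mo_{R'})}+\|f\|_{H^1(\mo_{R'})}\big).
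\end{equation}
Suppose that $f$ also vanishes for large $r$. Then \eqref{ell}, \eqref{Hardy} and the identity $\|\nabla^2(\chi f)\|=\|\Delta(\chi f)\|$ yield
\begin{equation}\label{H2}
\|\nabla^2f\|\lesssim\|\Delta f\|+\|\nabla f\|.
\end{equation}

\begin{thm}[Morawetz \cite{Mo}; see also \cite{Me}]\label{Mor}
For each $R>1$ there are $C_R,c_R>0$ such that the following holds. If $w$ is the finite energy solution of $\Box w=0$, $\p_\nu w|_{\p\mo}=0$, with data in $H^1(\mo)\times L^2(\mo)$ supported in $\{r\le R\}$, then
\[
\|\p w(t)\|_{L^2(\mo_R)}\le C_Re^{-c_Rt}\|\p w(0)\|,\qquad t\ge0.
\]
\end{thm}

\begin{lem}[Local decay of the solution itself]\label{LD}
There is $c>0$ such that, if the data in Theorem \ref{Mor} are supported in $\{r\le2\}$, then
\[
\|w(t)\|_{L^2(\mo_3)}+\|\p w(t)\|_{L^2(\mo_3)}\lesssim e^{-ct}\|\p w(0)\|.
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{Mor} for every $R\ge2$. Since $w_t$ and $\nabla w$ decay exponentially in $L^2(\mo_R)$, the function $w(t)$ converges in each $L^2(\mo_R)$ to a constant $w_\infty$. By \eqref{Hardy} and conservation of energy, $w_\infty/r\in L^2(\mo)$, so $w_\infty=0$. Thus $w(t)=-\int_t^\infty w_t\,ds$ on $\mo_3$, and the claim follows.
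\end{proof}

\section{$L^2$ energy estimates}\label{III}

In this section $\phi\in C^\infty([0,T]\times\bo)$ satisfies $\p_\nu\phi|_{\p\mo}=0$ and $|\p\phi|\le\delta$. We set
\[
P=P_\phi=\Box-\cQ^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}=:g^{\alpha\beta}\p^2_{\alpha\beta}.
\]

\begin{lem}\label{basic}
{\rm (i)} For $w\in\cD_T$,
\[
\|\p w(t)\|\lesssim\|\p w(0)\|+\int_0^t\big(\|Pw\|+\|\p^2\phi\|_{L^\infty}\|\p w\|\big)\,ds.
\]
{\rm (ii)} Let $w$ be smooth with $\p_\nu w|_{\p\mo}=0$, and let $\Lambda=\{|x-x_0|+2t\le R\}\cap([0,T]\times\bo)$. If $|Pw|\le C|\p w|$ in $\Lambda$ and $w=w_t=0$ on $\Lambda\cap\{t=0\}$, then $w=0$ in $\Lambda$.
\end{lem}

\begin{proof}
Put $e^0=g^{00}w_t^2-g^{ij}\p_iw\p_jw$ and $e^i=2w_tg^{i\beta}\p_\beta w$. Then
\[
\p_\alpha e^\alpha=2w_tPw+O(|\p^2\phi||\p w|^2).
\]
For small $\delta$, the density $e^0$ is comparable to $|\p w|^2$, and $|(e^1,e^2,e^3)|\le2e^0$. By \eqref{AC}, $e^i\nu_i=0$ on $\p\mo$. Integration over $\mo$ gives (i).

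For (ii), first multiply the identity by $\zeta(|x-x_0|+2t)$, where $\zeta$ is smooth, nonincreasing, and positive exactly on $(-\infty,R)$. The terms containing $\zeta'$ have the favourable sign, so Gronwall's inequality gives $\p w=0$ in $\Lambda$.
\end{proof}

\begin{rem}[Uniqueness]\label{uniq}
Let $u$ and $\tilde u$ be smooth solutions of the equation and the boundary condition in \eqref{P}, with $|\p u|\le\delta$. On compact sets, $|P_u(u-\tilde u)|\le C|\p(u-\tilde u)|$. Hence $u=\tilde u$ in any cone $\Lambda$ on whose base the data agree.
\end{rem}

The next lemma recovers space derivatives from time derivatives. We include the usual proof in order to check that $\delta$ does not depend on $k$.

\begin{lem}\label{space}
For $w\in\cD_T$ and $k\ge1$, at each fixed time,
\[
E_k[w]\le C_k\Big(\sum_{j\le k}\|\p\p_t^jw\|+\sum_{|a|\le k-1}\|P\p^aw\|\Big).
\]
\end{lem}

\begin{proof}
Let $B$ be the expression in brackets plus $E_{k-1}[w]$. By induction on $k$, it suffices to bound the derivatives of order $k+1$ by $C_kB$. Since $\Delta z=z_{tt}-Pz-\cQ^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}z$, for small $\delta$ estimate \eqref{H2} gives
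\begin{equation}\label{H2P}
\|\p^2z\|\lesssim\|Pz\|+\|\p z_t\|+\|\nabla z\|,\qquad z\in\cD_T.
\end{equation}
This is the only absorption in the proof.

Use the normal coordinates $(s,\pi(x))$, where $s=\operatorname{dist}(x,\mk)$. Let $\{Y\}$ be the following finite family of vector fields. Take fields spanning the tangent planes of $\p\mo$, extend them independently of $s$ to $\{s\le1\}$, and cut them off further out. Add the fields $\zeta(s)\p_i$, where $\zeta=0$ near $s=0$ and $\zeta=1$ for $s\ge1$. Each $Y$ is tangent to $\p\mo$ and commutes with $\p_s$ near it, so it preserves $\cD_T$. Write $Y^m$ for any product of $m$ of these fields.

If $Z$ is a product of $k-1$ fields among $\p_t$, $Y$ and $\p_s$, then Leibniz's rule gives $\|PZw\|+\|\nabla Zw\|\le C_kB$. (When $\p_s$ occurs, the norms are taken over $\{s\le1\}$.) No derivative falls on the coefficients of $P$ here.

Apply \eqref{H2P} to $z=Y^m\p_t^{k-1-m}w$ for $m=0,1,\dots,k-1$ in turn. For $m=0$ we have $\|\p z_t\|\le B$. For $m\ge1$ we have $\|\p z_t\|\le C_k(\|\p^2Y^{m-1}\p_t^{k-m}w\|+B)$, which is controlled by the preceding step. Hence $\|\p^2Y^m\p_t^{k-1-m}w\|\le C_kB$ for all $m$. This bounds all derivatives of order $k+1$ in $\{s\ge1\}$. In $\{s\le1\}$ it bounds those containing $\p_s$ at most twice.

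Finally, in $\{s\le1\}$ the operator $P$ equals $(g^{ij}\p_is\,\p_js)\p_s^2$ plus terms containing $\p_s$ at most once, and $g^{ij}\p_is\,\p_js\le-\frac12$. Let $Z$ contain $\p_s$ exactly $l$ times. Then the bound on $PZw$ controls $\p_s^2Zw$ in terms of derivatives containing $\p_s$ at most $l+1$ times. Induction on $l$ completes the proof.
\end{proof}

\begin{prop}\label{energy}
Let $\phi,w\in\cD_T$ satisfy $|\p\phi|\le\delta$ and $P_\phi w=\cS(\p\phi)$. For $k\ge1$ put
\[
\mu_k(t)=\sup_x\big(|\p\phi|_{[(k+1)/2]}+|\p w|_{[(k+1)/2]}\big),\qquad \mathcal E_k=E_k[\phi]+E_k[w].
\]
If $\mu_k\le K$ on $[0,T]$, then
\begin{equation}\label{EN}
E_k[w](t)\le C_{k,K}\Big(E_k[w](0)+\mu_k(t)\mathcal E_{k-1}(t)+\int_0^t\mu_k\mathcal E_k\,ds\Big).
\end{equation}
Moreover, $\mu_k\le C_k\mathcal E_{k-1}$ when $k\ge6$.
\end{prop}

\begin{proof}
Let $|a|\le l\le k$. Then $P\p^aw=\p^a\cS(\p\phi)+[P,\p^a]w$. This is a sum of terms, each of which is a smooth function of $\p\phi$ times at least two factors $\p^{a_i}\p\phi$ or $\p^{a_i}\p w$, with $|a_i|\le l$ and $\sum|a_i|\le l+1$. All factors but one have $|a_i|\le(k+1)/2$. Therefore $\|P\p^aw\|\le C_{k,K}\mu_k\mathcal E_l$.

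Use this with $l=k$ in Lemma \ref{basic}(i), applied to $\p_t^jw$ for $j\le k$, and with $l=k-1$ in Lemma \ref{space}. This proves \eqref{EN}. The last claim follows from \eqref{GN}, since $[(k+1)/2]+2\le k-1$ for $k\ge6$.
\end{proof}

\section{Pointwise decay estimate}\label{IV}

We begin in the whole space.

\begin{lem}\label{free}
Let $z\in C^\infty([0,T]\times\R^3)$ satisfy
\[
|z(0,x)|\le\w r^{-3/2},\qquad|\p z(0,x)|\le\w r^{-5/2},\qquad|\Box z|\le\Phi(t,r):=W^{-5/2}+\w t^{-3/2}\mathbf 1_{\{r\le2\}}.
\]
Then $|z|\lesssim W^{-1}$.
\end{lem}

\begin{proof}
We may assume $t,r>0$. First,
\[
I:=\frac1r\int_{|t-r|}^{t+r}\w\xi^{-3/2}\,d\xi\lesssim W^{-1}.
\]
Indeed, if $r\le\w t/2$, then $\w{t-r}\sim\w{t+r}$ and the interval has length at most $2r$. Otherwise $r\gtrsim\w{t+r}$ and the integral is $\lesssim\w{t-r}^{-1/2}$.

We use Kirchhoff's formula and the identity
\[
\frac1{4\pi t}\int_{|y-x|=t}h(|y|)\,dS_y=\frac1{2r}\int_{|t-r|}^{t+r}\lambda h(\lambda)\,d\lambda.
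\]
The terms containing $\p z(0,\cdot)$ are $\lesssim I$. The remaining data term is the mean of $z(0,\cdot)$ over the sphere $|y-x|=t$. If $t\le r/2$, it is $\lesssim\w r^{-3/2}\lesssim W^{-1}$. If $t>r/2$, then $\lambda\le3t$ in the identity, so it is $\lesssim I$.

In the Duhamel term, set $\xi=s+\lambda$. This term is at most
\[
\frac1{2r}\int_0^t\int_{|t-s-r|}^{t-s+r}\lambda\Phi(s,\lambda)\,d\lambda\,ds\le\frac1{2r}\int_{|t-r|}^{t+r}\int_0^\xi\lambda\Phi(\xi-\lambda,\lambda)\,d\lambda\,d\xi.
\]
Since $\lambda\Phi(\xi-\lambda,\lambda)\lesssim\w\xi^{-3/2}\big(\w{\xi-2\lambda}^{-5/4}+\mathbf 1_{\{\lambda\le2\}}\big)$, it is again $\lesssim I$.
\end{proof}

\begin{prop}\label{point}
Let $m\ge0$, and let $V\in\cD_T$ satisfy
\[
|V(0,x)|\le\w r^{-3/2},\qquad|\p V|_{m+3}(0,x)\le\w r^{-5/2},\qquad|\Box V|_{m+3}\le W^{-5/2}.
\]
Then $|V|_m\le C_mW^{-1}$.
\end{prop}

\begin{proof}
Write $F=\Box V$. Note that $W\sim\w t^{3/2}$ for $r\le3$.

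{\bf Step 1.} Let $z$ solve $\Box z=\chi F$ in $[0,T]\times\R^3$, with the Cauchy data of $\chi V$. The hypotheses and the equation give $|z(0,x)|\lesssim\w r^{-3/2}$ and $|\p z|_{m+3}(0,x)\lesssim\w r^{-5/2}$. Lemma \ref{free}, applied to each $\p^az$, yields $|z|_{m+3}\lesssim W^{-1}$.

{\bf Step 2.} The function $w=V-\chi z\in\cD_T$ satisfies
\[
\Box w=G:=(1-\chi^2)F-[\Box,\chi]z,\qquad|G|_{m+2}\lesssim\w t^{-3/2}.
\]
Both $G$ and the data of $w$ are supported in $\{r\le2\}$. By the equation, so are the data of every $\p_t^jw$. Each $\p_t^jw$ satisfies the Neumann condition. For $j\le m+2$, Lemma \ref{LD} and Duhamel's principle therefore give
\[
\|\p_t^jw(t)\|_{L^2(\mo_3)}+\|\p\p_t^jw(t)\|_{L^2(\mo_3)}\lesssim e^{-ct}+\int_0^te^{-c(t-s)}\w s^{-3/2}ds\lesssim\w t^{-3/2}.
\]
Fix radii $3=R_0=R_1>R_2>\dots>R_{m+3}>2$. Since $\Delta\p_t^jw=\p_t^{j+2}w-\p_t^jG$, estimate \eqref{ell} and induction on $l$ give
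\[
\|\p_t^jw(t)\|_{H^l(\mo_{R_l})}\lesssim\w t^{-3/2}\qquad\text{for }j+l\le m+3.
\]
By Sobolev embedding and Step 1, $|V|_{m+1}\lesssim\w t^{-3/2}$ for $r\le2$. This proves the claim for $r\le2$.

{\bf Step 3.} In the whole space, $\Box(\chi V)=\chi F+[\Box,\chi]V$. Step 2 shows that $|\Box(\chi V)|_m\lesssim\Phi$. Lemma \ref{free} then gives $|\chi V|_m\lesssim W^{-1}$, which is the claim for $r\ge2$.
\end{proof}

\section{Continuity argument and proof of Theorem \ref{main}}\label{V}

Apply the rescaled Sobolev inequality on a cube in $\bo$ with vertex $x$ and side $\w x/4$. Then \eqref{data} gives
\begin{equation}\label{pdata}
\w r^{3/2}|u_0|+\w r^{5/2}\sum_{|b|\le40}|\nabla^b(u_1,\nabla u_0)|\lesssim M.
\end{equation}
This is all that we use of \eqref{data}. From now on constants may depend on $M$. For small $\ve$, \eqref{trade} and \eqref{pdata} show that at $t=0$ a solution satisfies
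\begin{equation}\label{init}
|u|\lesssim\ve\w r^{-3/2},\qquad|\p u|_{40}\lesssim\ve\w r^{-5/2},\qquad E_{40}[u]\lesssim\ve,\qquad W|u|_{21}\le C_0\ve.
\end{equation}

\begin{prop}\label{boot}
There are $A>C_0$ and $\ve_0>0$ with the following property. Let $\ve\le\ve_0$ and $T>0$, and let $u\in\cD_T$ solve \eqref{P} with data satisfying \eqref{pdata}. If
\begin{equation}\label{hyp}
|u|_{21}\le A\ve W^{-1}\quad\text{on }[0,T]\times\bo,
\end{equation}
then $|u|_{21}\le\frac12A\ve W^{-1}$ and $E_{40}[u](t)\lesssim\ve\w t^{1/2}$ there.
\end{prop}

\begin{proof}
We take $A\ge1$ and $A\ve$ small. The implied constants below do not depend on $A$.

{\bf Step 1. Energy.} Use Proposition \ref{energy} with $\phi=w=u$ and $k=40$. By \eqref{hyp}, $\mu_{40}(t)\lesssim A\ve/(1+t)$, so the middle term of \eqref{EN} can be absorbed. Gronwall's inequality gives
\begin{equation}\label{E40}
E_{40}[u](t)\lesssim\ve(1+t)^{CA\ve}\lesssim\ve\w t^{1/2}.
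\end{equation}

{\bf Step 2. Interpolation.} Fix $(t,x)$ and a unit cube $Q\subset\bo$ with vertex $x$. On $Q$, the weight $W(t,\cdot)$ is comparable to $W=W(t,x)$. Let $f=\nabla^b\p u(t,\cdot)$ with $|b|\le20$. By \eqref{hyp}, \eqref{E40} and Sobolev's inequality,
\[
\|f\|_{C^0(Q)}\lesssim A\ve W^{-1},\qquad\|f\|_{C^{18}(Q)}\lesssim E_{40}[u](t)\lesssim\ve W^{1/2}.
\]
So \eqref{GN} gives $\|f\|_{C^6(Q)}\lesssim A\ve W^{-2/3+1/6}=A\ve W^{-1/2}$. This bounds $\nabla^b\p u$ for $|b|\le26$. By \eqref{trade} and \eqref{hyp},
\begin{equation}\label{u27}
|u|_{27}\lesssim A\ve W^{-1/2}.
\end{equation}

{\bf Step 3. Decay.} Let $V$ and $\mathcal R$ be as in Lemma \ref{cubic}, and differentiate $\mathcal R$ at most $24$ times. Each resulting term is a bounded function times at least three factors $\p^au$ with $|a|\le27$. At most one factor has $|a|>21$, because two would require $38$ differentiations. Hence \eqref{hyp} and \eqref{u27} give
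\[
|\Box V|_{24}\lesssim|u|_{21}^2|u|_{27}\lesssim(A\ve)^3W^{-5/2}.
\]
By \eqref{init}, at $t=0$ we have $|V|\lesssim\ve\w r^{-3/2}$ and $|\p V|_{24}\lesssim\ve\w r^{-5/2}$. Proposition \ref{point} with $m=21$ yields
\[
|V|_{21}\lesssim(\ve+(A\ve)^3)W^{-1}.
\]
Also $|u-V|_{21}\lesssim|u|_{21}|u|_{22}\lesssim(A\ve)^2W^{-1}$. Altogether,
\[
|u|_{21}\le C_1(\ve+A^2\ve^2)W^{-1}.
\]
Choose $A=4\max(1,C_0,C_1)$, and then $\ve_0\le A^{-2}$ small enough for the steps above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that the data vanish for large $r$. Let $T^*$ be the supremum of those $T$ for which \eqref{P} has a solution in $\cD_T$ satisfying \eqref{hyp}. These solutions agree with one another by Remark \ref{uniq}. By Theorem \ref{local}(i) below and \eqref{init}, $T^*>0$.

Suppose $T^*<\infty$. By Proposition \ref{boot}, on $[0,T^*)$ the energy $E_5[u]$ is bounded and $|u|_{21}\le\frac12A\ve W^{-1}$. By Theorem \ref{local}(ii), $u$ extends beyond $T^*$. Since $u$ has bounded support, \eqref{hyp} persists for a short time after $T^*$. This is a contradiction. So $u$ is global and satisfies \eqref{decay}.

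For general data and $R\ge2$, multiply $(u_0,u_1)$ by $1-\chi(x/R)$. This preserves the compatibility conditions, and it preserves \eqref{pdata} uniformly in $R$. We obtain global solutions $u^{R}$ that satisfy \eqref{decay} uniformly in $R$. By Remark \ref{uniq}, $u^{R'}=u^R$ on $\{r+2t\le R\}$ whenever $R'\ge R$. Thus the $u^R$ define a smooth global solution of \eqref{P} satisfying \eqref{decay}. It is unique by the same remark.
\end{proof}

\section{Local existence for problem \eqref{P}}\label{VI}

Only a qualitative result is needed. Call a function \emph{flat} if it vanishes to infinite order at $t=0$. We use the following special case of the linear theory, in which the compatibility conditions hold trivially.

\begin{thm}[Ikawa \cite{Ik1,Ik2}]\label{Ika}
Let $g^{\alpha\beta}=g^{\beta\alpha}$ be smooth on $[0,T]\times\bo$ and constant for large $r$. Assume that $g^{00}>0$, that $(g^{ij})$ is negative definite, and that $g^{0i}\nu_i=0$ on $\p\mo$. If $F$ is smooth, flat and zero for large $r$, then the problem
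\[
g^{\alpha\beta}\p^2_{\alpha\beta}w=F,\qquad g^{ij}\nu_i\p_jw|_{\p\mo}=0
\]
has a flat solution $w\in C^\infty([0,T]\times\bo)$.
\end{thm}

This applies to $P_\phi$ when $\phi\in\cD_T$ and $|\p\phi|\le\delta$. Indeed, on $\p\mo$ condition \eqref{AC} says that $g^{0i}\nu_i=0$ and that $g^{ij}\nu_i\p_j$ is a multiple of $\p_\nu$. The multiple is nonzero because $\delta$ is small.

\begin{thm}\label{local}
{\rm (i)} Suppose the data of \eqref{P} are smooth, satisfy all the compatibility conditions and vanish for $r\ge R$, and that $\ve|(u_1,\nabla u_0)|\le\delta/2$. Then \eqref{P} has a solution in $\cD_T$ for some $T>0$.

{\rm (ii)} Let $T<\infty$, and let $u$ be a solution belonging to $\cD_{T'}$ for all $T'<T$. If $|\p u|\le\delta/2$ and $E_5[u]$ is bounded on $[0,T)$, then $u$ extends to a solution in $\cD_{T''}$ for some $T''>T$.
\end{thm}

\begin{proof}
(i) Take the $\psi_j$ of Remark \ref{comp} and form the Borel series $u^0=\sum_j\psi_j(x)\eta(\lambda_jt)t^j/j!$. Here $\eta\in C_0^\infty(\R)$ equals $1$ near $0$, and $\lambda_j\to\infty$ rapidly. Then $u^0\in\cD_1$, $u^0=0$ for $r\ge R$, and $P_{u^0}u^0-\cS(\p u^0)$ is flat. We define $u^{n+1}\in\cD_T$, for a $T\le1$ to be chosen, by
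\[
P_{u^n}u^{n+1}=\cS(\p u^n),\qquad u^{n+1}-u^0\ \text{flat}.
\]
This is possible as long as $|\p u^n|\le\delta$ on $[0,T]$: apply Theorem \ref{Ika} to $u^{n+1}-u^0$, whose source is flat. By Lemma \ref{basic}(ii), the iterates vanish for $r\ge R+2t$.

Put $e_k^n(t)=\max_{l\le n}E_k[u^l](t)$, and let $k\ge6$. Suppose that $e^{n+1}_{k-1}\le K$ on some interval $[0,T']\subset[0,T]$. Then Proposition \ref{energy} gives $e_k^{n+1}(t)\le C\big(1+\int_0^te_k^{n+1}ds\big)$ there. Hence
\begin{equation}\label{step}
e^{n+1}_{k-1}\le K\ \text{ on }[0,T']\quad\Longrightarrow\quad e_k^{n+1}\le C(k,K)\ \text{ on }[0,T'].
\end{equation}
The constant depends on $u^0$ but not on $n$, $T'$ or $T$, and we take it at least $\sup_{[0,1]}E_k[u^0]$.

Let $K=E_5[u^0](0)+1$. Integration in time and \eqref{GN} give
\[
E_5[u^l](t)\le K-1+C't\sup_{[0,t]}E_6[u^l],\qquad|\p u^l(t,x)|\le\frac\delta2+C't\sup_{[0,t]}E_6[u^l].
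\]
Choose $T$ so that $C'T\,C(6,K)\le\frac12\min(1,\delta)$. By \eqref{step} with $k=6$, continuity in $t$ and induction on $n$, all iterates exist on $[0,T]$ and satisfy $E_5[u^n]\le K$ and $|\p u^n|\le\delta$. By \eqref{step} and induction on $k$, every $E_k[u^n]$ is then bounded on $[0,T]$, uniformly in $n$.

It follows that $|P_{u^n}(u^{n+1}-u^n)|\le C|\p(u^n-u^{n-1})|$. Lemma \ref{basic}(i) and Gronwall's inequality give
\[
\|\p(u^{n+1}-u^n)(t)\|\le C\int_0^t\|\p(u^n-u^{n-1})\|\,ds.
\]
So $\p u^n$ converges in $C([0,T];L^2)$. By the uniform bounds, $u^n$ converges in $C^\infty$ to a solution in $\cD_T$.

(ii) Proposition \ref{energy} with $\phi=w=u$, Gronwall's inequality and induction on $k\ge6$ bound every $E_k[u]$ on $[0,T)$. By Lemma \ref{basic}(ii), the support of $u$ stays bounded. Thus $u$ extends to an element of $\cD_T$. Its data at time $T$ are compatible, since $\p_\nu\p_t^ju=0$ on $\p\mo$ for all $j$. Apply (i) at time $T$. The two solutions have the same time derivatives of all orders at $t=T$, so they join smoothly.
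\end{proof}

\section{Global stability of 3-D Chaplygin gases in an exterior domain}\label{VII}

We finally recover the application given in \cite{LY}. Consider
\begin{equation}\label{Euler}
\p_t\rho+\operatorname{div}(\rho U)=0,\qquad\p_tU+U\cdot\nabla U+\rho^{-1}\nabla p(\rho)=0,\qquad U\cdot\nu|_{\p\mo}=0.
\end{equation}
The pressure is $p(\rho)=P_0-\bar\rho^2/\rho$ with $P_0>\bar\rho>0$, so the sound speed at $\bar\rho$ is $1$.

\begin{thm}
Let $\rho_0,U_0\in C_0^\infty(\mo)$ with $\operatorname{curl}U_0=0$. For small $\ve$, system \eqref{Euler} with data $(\bar\rho+\ve\rho_0,\ve U_0)$ has a global smooth irrotational solution, and $|\rho-\bar\rho|+|U|\lesssim\ve W^{-1}$.
\end{thm}

\begin{proof}
Set $U=\nabla\varphi$ and $\rho=\bar\rho(1+2\varphi_t+|\nabla\varphi|^2)^{-1/2}$. The momentum equation then holds identically. The rest of \eqref{Euler} becomes $\p_\nu\varphi|_{\p\mo}=0$ and
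\[
\Box\varphi=-2\nabla\varphi\cdot\nabla\varphi_t+(2\varphi_t+|\nabla\varphi|^2)\Delta\varphi-\p_i\varphi\,\p_j\varphi\,\p^2_{ij}\varphi.
\]
Here $\cS=0$, $\cQ^{00}=0$, $\cQ^{0i}(p)=-p_i$ and $\cQ^{ij}(p)=(2p_0+|p'|^2)\delta_{ij}-p_ip_j$. These satisfy \eqref{NC} and \eqref{AC}.

Since $\mo$ is simply connected, the data of $\varphi$ can be chosen smooth, of size $O(\ve)$ and with fixed bounded support. Near $\p\mo$, $\varphi(0,\cdot)$ is constant and $\varphi_t(0,\cdot)=0$, so the compatibility conditions hold. Theorem \ref{main} applies.
\end{proof}

\end{document}
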